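\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\setenumerate{label={\normalfont (\roman*)},itemsep=0pt}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\ter}{ter}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\begin{document}
\title[The Gallai--Milgram theorem for digraphs without infinite paths]{The Gallai--Milgram theorem for digraphs\\without infinite paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

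\begin{abstract}
Gallai and Milgram showed that every finite digraph can be partitioned into directed paths so that some independent set meets all of them.
Jo\'o conjectured that the same is true of every digraph without infinite directed paths.
We prove this conjecture for digraphs of arbitrary cardinality.

In a finite digraph, any partition into as few paths as possible will do.
We show that this has no infinite counterpart: there is a countable digraph without infinite directed paths in which every partition into paths has a finite subfamily that can be replaced by fewer paths.
Our proof of the conjecture instead uses an ordinal rank to build a spanning forest that controls all directed cycles, and then applies the infinite version of K\"onig's theorem in a way that respects this forest.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Gallai and Milgram~\cite{GallaiMilgram} proved in 1960 that the vertices of any finite digraph can be partitioned into directed paths from which one can pick one vertex each, no two of them adjacent.
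Their theorem is a common generalisation of K\"onig's duality theorem for bipartite graphs and Dilworth's theorem for posets.
Both special cases have structural versions for infinite sets.
Aharoni~\cite{AharoniKonig} extended K\"onig's theorem to all bipartite graphs, and this implies Dilworth's theorem for all posets without infinite chains, see~\cite{AharoniSurvey}.
Jo\'o~\cite[Conjecture~7.2]{Joo} conjectured that the Gallai--Milgram theorem likewise extends to all digraphs without infinite directed paths.
The purpose of this paper is to prove his conjecture.

A \emph{path partition} of a digraph $D$ is a set of disjoint finite directed paths, possibly trivial, that cover $V(D)$.
A \emph{transversal} of a path partition is a vertex set that contains exactly one vertex of each path, and a vertex set is \emph{independent} if it spans no edge.
A \emph{forward ray} consists of distinct vertices $v_0,v_1,\ldots$ and the edges $v_nv_{n+1}$; reversing all its edges gives a \emph{backward ray}.
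We call a digraph \emph{rayless} if it contains neither a forward nor a backward ray.
Our first main result is the infinite Gallai--Milgram conjecture:

\begin{customthm}{\ref{thm:GM}}
Every rayless digraph has a path partition with an independent transversal.
\end{customthm}

\noindent Jo\'o~\cite{Joo} observed that, for digraphs without directed cycles, this follows from Aharoni's theorem.
To our knowledge, the finite and the acyclic digraphs were the only classes for which the conjecture had been established.
Note that the underlying graph of a rayless digraph may well contain rays: one can take any bipartite graph, direct its edges from one side to the other, and substitute arbitrary finite digraphs for its vertices.
Neither half of the hypothesis of Theorem~\ref{thm:GM} can be dropped, not even if infinite paths are admitted in the partition (Example~\ref{ex:tree}).

Our second main result shows that the most direct approach to Theorem~\ref{thm:GM} must fail.
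Call a path partition \emph{finitely minimal} if it has no finite subset whose vertices can be partitioned into fewer paths.
By the finite theorem and compactness, such a partition has an independent transversal.
One might therefore hope to find one in every rayless digraph.
But directed cycles of length two can already prevent this:

\begin{customthm}{\ref{thm:nominimal}}
There is a countable rayless digraph, all of whose strong components have at most two vertices, that has no finitely minimal path partition.
\end{customthm}

To deal with directed cycles we use an induction that resembles one of B\"urger and Kurkofka~\cite{BK}.
They adapted Schmidt's ordinal rank of rayless graphs~\cite{Schmidt} to a larger class of graphs, and constructed spanning trees by induction on the new rank.
In the induction step they enlarge a rank-reducing vertex set to a normal tree, and attach to this tree what the induction hypothesis provides in the remaining components.
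Our induction step is similar, with strong components in place of components.
In every rayless digraph $D$, this yields a spanning forest $F$ such that every directed cycle has an edge leading from a vertex to one of its ancestors in~$F$.
Deleting all such edges leaves an acyclic digraph~$H\supseteq F$.

An independent set of $H$ need not be independent in~$D$, so the known acyclic case does not suffice at this point.
Our third main result strengthens it just as needed:

\begin{customthm}{\ref{thm:forest}}
Let $H$ be an acyclic rayless digraph and let $F\subseteq H$ be any spanning forest.
Then $H$ has a path partition with an independent transversal that is an antichain in~$F$.
\end{customthm}

\noindent The only external result used in the proofs of Theorems~\ref{thm:GM} and~\ref{thm:forest} is Aharoni's theorem. In particular, they do not rely on the finite Gallai--Milgram theorem.

We fix our notation and state the results that we quote in Section~\ref{sec:tools}.
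The rank is introduced in Section~\ref{sec:rank}, and the forests are constructed in Section~\ref{sec:forests}.
Section~\ref{sec:transversals} contains the proofs of Theorems~\ref{thm:forest} and~\ref{thm:GM}, and Section~\ref{sec:minimal} that of Theorem~\ref{thm:nominimal}.

\section{Tools and terminology}\label{sec:tools}

\noindent We follow~\cite{Diestel} for basic notions.
Digraphs have no loops or parallel edges, but they may contain both $uv$ and~$vu$.
All paths and cycles in digraphs are finite and directed, and a digraph is \emph{acyclic} if it contains no cycle.
For a vertex set $B$ we write $N^-(B)$ for the set of all vertices that send an edge to some vertex of~$B$.
This set is allowed to meet~$B$.

An \emph{arborescence} with \emph{root} $r$ is a digraph in which $r$ has in-degree~$0$, every other vertex has in-degree~$1$, and every vertex can be reached from~$r$.
A \emph{forest} is a disjoint union of arborescences.
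If $uv$ is an edge of a forest~$F$, then $u$ is the \emph{parent} of~$v$.
We write $u\le_F v$ if $F$ contains a path from $u$ to~$v$.
This is a partial order, and an \emph{antichain in $F$} is a set of vertices that are pairwise incomparable in it.

A \emph{linkage} in a digraph $H$ is a subdigraph $W\subseteq H$, not necessarily spanning, in which all in-degrees and all out-degrees are at most~$1$.
We write $\ter(W)$ for the set of vertices of $W$ that have out-degree~$0$ in~$W$, and $A(W):=V(W)\setminus\ter(W)$ for the set of those that have out-degree~$1$.
Note that $W\subseteq W'$ implies $A(W)\subseteq A(W')$.

\begin{lemma}\label{lem:linkage}
Every linkage in an acyclic rayless digraph is a disjoint union of paths.
\end{lemma}

\begin{proof}
A component of a linkage that is not a path is a cycle or contains a forward or backward ray.
\end{proof}

\begin{theorem}[Aharoni~\cite{AharoniKonig}]\label{thm:Konig}
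Every bipartite graph, of any cardinality, has a matching $M$ and a vertex cover that consists of exactly one vertex from each edge of~$M$.
\end{theorem}

We apply this to digraphs by splitting vertices, as in Fulkerson's proof~\cite{Fulkerson} of Dilworth's theorem.

\begin{lemma}\label{lem:dichotomy}
Let $H$ be a digraph and let $X,U\subseteq V(H)$ be vertex sets, not necessarily disjoint.
Then at least one of the following holds:
\begin{enumerate}
    \item there is an injection $g\colon U\to X$ such that $g(v)v\in E(H)$ for all $v\in U$;
    \item there are a non-empty set $B\subseteq U$ and an injection $f\colon N^-(B)\cap X\to B$ such that $uf(u)\in E(H)$ for all $u\in N^-(B)\cap X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the bipartite graph with disjoint sides $\{\,u^+\mid u\in X\,\}$ and $\{\,v^-\mid v\in U\,\}$ in which $u^+v^-$ is an edge whenever $uv\in E(H)$.
Let $M$ and $K$ be a matching and a cover as in Theorem~\ref{thm:Konig}, and put $B:=\{\,v\in U\mid v^-\notin K\,\}$.
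If $B$ is empty, then $M$ covers every $v^-$, which gives~(i).
Suppose that $B$ is non-empty.
For every $u\in N^-(B)\cap X$ we have $u^+\in K$, as $K$ is a cover.
So $M$ matches $u^+$ to a vertex $v^-\notin K$, and letting $f(u):=v$ gives~(ii).
\end{proof}

The finite theorem is needed only in Section~\ref{sec:minimal}, in the following form.

\begin{theorem}[Gallai and Milgram~\cite{GallaiMilgram}; see~\cite{Linial}]\label{thm:finiteGM}
In a finite digraph, every path partition with the least possible number of paths has an independent transversal.
\end{theorem}

\section{Cycle rank}\label{sec:rank}

\noindent The ranks in~\cite{BK,Schmidt} are defined by deleting a small set of vertices and requiring that all components of the remainder have smaller rank.
Schmidt's rank is not available for the underlying graphs of rayless digraphs, as these can contain rays.
However, we only need to control the cycles, and each of these lies in a single strong component.

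Let the acyclic digraphs, including the empty one, have \emph{cycle rank}~$0$.
For an ordinal $\alpha>0$, a digraph has \emph{cycle rank}~$\alpha$ if it has no smaller cycle rank and each of its strong components $C$ contains a vertex $x$ such that $C-x$ has cycle rank less than~$\alpha$.

For finite digraphs this is Eggan's cycle rank~\cite{Eggan}.
A closely related ordinal rank, in which finite vertex sets are deleted, was introduced by B\"urger and Melcher~\cite{BM1} in their work on ends of digraphs.
We give direct proofs of the two facts that we need.

\begin{lemma}\label{lem:monotone}
If a digraph $D$ has cycle rank~$\alpha$, then every subdigraph of $D$ has cycle rank at most~$\alpha$.
\end{lemma}

\begin{proof}
We use induction on~$\alpha$, the case $\alpha=0$ being clear.
Let $\alpha>0$, let $D'\subseteq D$, and let $C'$ be a strong component of~$D'$.
It lies in a strong component $C$ of~$D$, which has a vertex $x$ such that $C-x$ has cycle rank less than~$\alpha$.
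Put $x':=x$ if $x\in V(C')$, and let $x'$ be any vertex of $C'$ otherwise.
Then $C'-x'\subseteq C-x$, so $C'-x'$ has cycle rank less than $\alpha$ by the induction hypothesis.
\end{proof}

\begin{theorem}\label{thm:rank}
Every digraph without a forward ray has a cycle rank.
\end{theorem}

\begin{proof}
Call a non-empty strongly connected digraph $C$ \emph{bad} if there is no vertex $x\in V(C)$ such that $C-x$ has a cycle rank.
Since every set of ordinals has a strict upper bound, a digraph without a cycle rank has a bad strong component.

Suppose that $D$ has no cycle rank.
Choose a bad strong component $C_0$ of $D$ and a vertex $v_0\in V(C_0)$.
Given a bad digraph $C_n$ and $v_n\in V(C_n)$, choose a bad strong component $C_{n+1}$ of $C_n-v_n$.
As $C_n$ is strongly connected, it contains a path $P_n$ that starts at $v_n$ and meets $C_{n+1}$ precisely in its last vertex, which we call~$v_{n+1}$.
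Each $P_n$ has an edge, and all its vertices other than $v_{n+1}$ lie in $V(C_n)\setminus V(C_{n+1})$.
Hence $P_0\cup P_1\cup\cdots$ is a forward ray in~$D$.
\end{proof}

\section{Weakly normal forests}\label{sec:forests}

\noindent Let $F$ be a spanning forest of a digraph~$D$.
An edge $vu$ of $D$ is a \emph{back edge} for $F$ if $u<_F v$.
We call $F$ \emph{weakly normal} in $D$ if every cycle of $D$ contains a back edge for~$F$.

In finite digraphs this is a familiar property of depth-first search forests, see~\cite{Tarjan}.
B\"urger and Melcher~\cite{BM3} have developed an infinite analogue of depth-first search trees, the normal arborescences.
The property above is all that we require, and the cycle rank provides it by a short induction.

\begin{lemma}\label{lem:arborescence}
Let $C$ be a strongly connected digraph that has a cycle rank, and let $r\in V(C)$.
Then $C$ has a weakly normal spanning arborescence with root~$r$.
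\end{lemma}

\begin{proof}
We use induction on the cycle rank $\alpha$ of~$C$.
If $\alpha=0$, then $r$ is the only vertex of~$C$.
So let $\alpha>0$, and let $x$ be a vertex such that $C-x$ has cycle rank less than~$\alpha$.
Choose a path $P=p_0\ldots p_n$ from $r$ to~$x$.
By Lemma~\ref{lem:monotone}, every strong component of $C-V(P)$ has cycle rank less than~$\alpha$.

Say that $p_i$ \emph{sees} a vertex $v\notin V(P)$ if some path from $p_i$ to $v$ meets $P$ only in~$p_i$.
Every vertex outside $P$ can be reached from~$r$, so it is seen by some~$p_i$.
If $p_i$ sees $u$ and $uv$ is an edge of $C-V(P)$, then $p_i$ sees~$v$.
In particular, all the vertices of a strong component $K$ of $C-V(P)$ are seen by the same vertices of~$P$.
Let $i(K)$ be the largest index of such a vertex.

Among the paths from $p_{i(K)}$ to $K$ that meet $P$ only in their first vertex choose a shortest one.
Let $d(K)\ge 1$ be its length and let $q_Kr_K$ be its last edge, so that $r_K\in V(K)$ and $q_K\notin V(K)$.
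If $d(K)=1$, then $q_K=p_{i(K)}$.
Otherwise $q_K$ lies in another strong component $K'$ of $C-V(P)$.
In this case $p_{i(K)}$ sees~$q_K$, and every vertex that sees $q_K$ also sees~$r_K$.
Hence $i(K')=i(K)$, and consequently $d(K')<d(K)$.

By the induction hypothesis, each $K$ has a weakly normal spanning arborescence $T_K$ with root~$r_K$.
Let $T$ be the union of~$P$, all the $T_K$ and all the edges~$q_Kr_K$.
In~$T$, the vertex $r$ has in-degree~$0$ and every other vertex of $C$ has in-degree~$1$.
By induction on $d(K)$, the previous paragraph shows that every vertex of $K$ can be reached from $p_{i(K)}$ in~$T$.
Thus $T$ is a spanning arborescence of $C$ with root~$r$, and
\begin{equation}\label{eq:sees}
    p_i<_T v\quad\text{whenever $p_i$ sees $v$,}
\end{equation}
because $p_i\le_T p_{i(K)}<_T v$ for the strong component $K$ of $C-V(P)$ that contains~$v$.

Now let $Z$ be any cycle in~$C$.
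If $Z$ avoids~$P$, then it lies in some~$K$.
It then contains a back edge for~$T_K$, which is also a back edge for~$T$.
Otherwise let $j$ be minimal with $p_j\in V(Z)$, and let $vp_j$ be the edge of $Z$ that enters~$p_j$.
If $v$ lies on~$P$, then $p_j<_T v$ by the choice of~$j$.
If not, follow $Z$ backwards from $v$ until it first meets~$P$, in $p_i$ say.
Then $i\ge j$ and $p_i$ sees~$v$, so $p_j\le_T p_i<_T v$ by~\eqref{eq:sees}.
In both cases $vp_j$ is a back edge for~$T$.
\end{proof}

\begin{theorem}\label{thm:normal}
Every digraph without a forward ray has a weakly normal spanning forest.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:rank} and Lemma~\ref{lem:arborescence}, each strong component has a weakly normal spanning arborescence.
As every cycle lies in a strong component, the union of these arborescences is weakly normal.
\end{proof}

\section{Independent transversals}\label{sec:transversals}

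\noindent We now prove Theorem~\ref{thm:forest} and deduce Theorem~\ref{thm:GM}.
Until Theorem~\ref{thm:forest} is proved, $H$ is an acyclic rayless digraph and $F\subseteq H$ is a spanning forest.
In-neighbours are taken in~$H$, and parents in~$F$.

The plan is to construct first the initial segments of the desired paths, up to and including their vertices in the transversal.
Call a linkage $W$ in $H$ a \emph{wave} if it has the following two properties:
\begin{enumerate}[label=(W\arabic*)]
    \item\label{W1} $N^-(\ter(W))\subseteq A(W)$;
    \item\label{W2} if a vertex has in-degree~$1$ in $W$ and has a parent, then this parent lies in~$A(W)$.
\end{enumerate}
The name, and the strategy of passing to a maximal wave, are borrowed from infinite matching theory, see~\cite{AharoniSurvey,AharoniBerger}.
What ties our waves to the forest is~\ref{W2}.
It ensures that a path of $F$ which starts in $\ter(W)$ can next meet $W$ only in the first vertex of a path of~$W$.

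\begin{lemma}\label{lem:maximal}
There is a wave that is maximal with respect to the subdigraph relation.
\end{lemma}

\begin{proof}
The empty linkage is a wave.
By Zorn's lemma, it suffices to show that the union $W$ of a non-empty chain of waves is a wave.
Any two edges of $W$ lie in a common member of the chain, so $W$ is a linkage.
If $s\in\ter(W)$, then $s\in\ter(W')$ for any member $W'$ that contains~$s$, and so all in-neighbours of $s$ lie in $A(W')\subseteq A(W)$.
If $v$ has in-degree~$1$ in~$W$, then it has in-degree~$1$ in some member~$W'$, and so its parent, if it has one, lies in $A(W')\subseteq A(W)$.
\end{proof}

\begin{lemma}\label{lem:antichain}
If $W$ is a maximal wave, then $\ter(W)$ is independent in $H$ and an antichain in~$F$.
\end{lemma}

\begin{proof}
Independence follows from~\ref{W1}, since $\ter(W)$ and $A(W)$ are disjoint.

Suppose that $s<_F t$ for some $s,t\in\ter(W)$.
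On the path from $s$ to $t$ in~$F$, let $y$ be the first vertex after $s$ that lies in~$W$, and let $Q$ be the subpath from $s$ to~$y$.
The parent of $y$ is either $s$ or a vertex outside~$W$, so it does not lie in~$A(W)$.
By~\ref{W2}, therefore, $y$ has in-degree~$0$ in~$W$.
As $s$ has out-degree~$0$ in $W$ and the inner vertices of $Q$ lie outside~$W$, it follows that $W':=W\cup Q$ is a linkage in~$H$ that properly contains~$W$.

We have $\ter(W')=\ter(W)\setminus\{s\}$ and $A(W')\supseteq A(W)$, so $W'$ satisfies~\ref{W1}.
If a vertex $v$ has in-degree~$1$ in $W'$ but not in~$W$, then $Q$ has an edge~$uv$.
Since $Q\subseteq F$, the vertex $u$ is the parent of~$v$, and it lies in~$A(W')$.
So $W'$ satisfies~\ref{W2} too, which contradicts the maximality of~$W$.
\end{proof}

\begin{lemma}\label{lem:completion}
If $W$ is a maximal wave, then $\ter(W)$ is a transversal of some path partition of~$H$.
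\end{lemma}

\begin{proof}
Put $S:=\ter(W)$ and $U:=V(H)\setminus V(W)$, and let $X:=S\cup U=V(H)\setminus A(W)$.
We apply Lemma~\ref{lem:dichotomy} to $X$ and~$U$.

Suppose first that we obtain $B$ and $f$ as in~(ii), and write $N:=N^-(B)\cap X$.
Let $W'$ arise from $W$ by adding the vertices in $B\cup N$ and the edges $uf(u)$ for all $u\in N$.
No edge of $W$ starts in $N\subseteq X$, no edge of $W$ ends in $B\subseteq U$, and $f$ is injective.
Hence $W'$ is a linkage.
It satisfies
\[
    A(W')=A(W)\cup N\supseteq N^-(B)\qquad\text{and}\qquad \ter(W')\subseteq S\cup B.
\]
Together with $N^-(S)\subseteq A(W)$, this shows that $W'$ satisfies~\ref{W1}.
A vertex that has in-degree~$1$ in $W'$ but not in $W$ lies in~$B$.
If it has a parent, then this lies in $N^-(B)\subseteq A(W')$, because $F\subseteq H$.
So $W'$ satisfies~\ref{W2} and is a wave.
Since $B$ is non-empty, $W'$ properly contains~$W$, a contradiction.

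Thus we obtain an injection $g\colon U\to X$ as in~(i).
Let $L$ arise from $W$ by adding the vertices in $U$ and the edges $g(v)v$ for all $v\in U$.
As before, $L$ is a linkage, and it spans~$H$.
By Lemma~\ref{lem:linkage}, its components form a path partition of~$H$.

Let $P$ be one of these paths.
All the vertices in $U$ have in-degree~$1$ in~$L$, so the first vertex of $P$ lies in~$W$.
Hence $P$ begins with an entire path of~$W$, which meets $S$ precisely in its last vertex~$s$.
Every edge of $L$ that starts in $S\cup U$ ends in~$U$, so all the vertices of $P$ after $s$ lie in~$U$.
Therefore $s$ is the unique vertex of $P$ in~$S$.
\end{proof}

\begin{customthm}{3}\label{thm:forest}
Let $H$ be an acyclic rayless digraph and let $F\subseteq H$ be any spanning forest.
Then $H$ has a path partition with an independent transversal that is an antichain in~$F$.
\end{customthm}

\begin{proof}
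Apply Lemmas~\ref{lem:antichain} and~\ref{lem:completion} to the wave provided by Lemma~\ref{lem:maximal}.
\end{proof}

\begin{customthm}{1}\label{thm:GM}
Every rayless digraph has a path partition with an independent transversal.
\end{customthm}

\begin{proof}
Let $D$ be a rayless digraph.
By Theorem~\ref{thm:normal} it has a weakly normal spanning forest~$F$.
Let $H$ be obtained from $D$ by deleting all back edges for~$F$.
Then $H$ is acyclic and rayless, and $F\subseteq H$ since no edge of $F$ is a back edge.
Theorem~\ref{thm:forest} yields a path partition $\cP$ of $H$ with a transversal $S$ that is independent in $H$ and an antichain in~$F$.

As $H$ spans~$D$, the set $\cP$ is a path partition of~$D$.
Every edge of $D$ either lies in $H$ or joins two vertices that are comparable in~$F$.
So no edge of $D$ has both its endvertices in~$S$.
\end{proof}

It is not enough to exclude only forward rays, or only backward rays:

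\begin{example}\label{ex:tree}
There is a countable digraph without backward rays that has no partition into paths and rays with an independent transversal.
The same holds with `forward' in place of `backward'.
\end{example}

\begin{proof}
Let $T$ be the infinite arborescence in which every vertex has out-degree~$2$, and let $D$ be the digraph on $V(T)$ that has an edge $uv$ whenever $u<_T v$.
Then $D$ has no backward ray.
Suppose that $S$ is an independent transversal of a partition of $D$ into paths and rays, and pick $s\in S$.
Let $v$ be either of the two out-neighbours of $s$ in~$T$, and let $s'\in S$ lie in the same member of the partition as~$v$.
Then $s'$ is comparable with~$v$, and hence with~$s$.
Since $S$ is independent, $s'=s$.
So both out-neighbours of $s$ in $T$ lie in the same member of the partition, although they are incomparable.
This is a contradiction.
For the second statement, reverse all edges.
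\end{proof}

\section{Finitely minimal path partitions}\label{sec:minimal}

\noindent This section is devoted to Theorem~\ref{thm:nominimal}.
For a set $\cP$ of paths we write $V(\cP)$ for the set of their vertices.
So a path partition $\cP$ of $D$ is finitely minimal if, for every finite $\cP_0\subseteq\cP$, every path partition of $D[V(\cP_0)]$ has at least $|\cP_0|$ elements.
Let us first justify the claim about such partitions made in the introduction.

\begin{lemma}
Every finitely minimal path partition has an independent transversal.
\end{lemma}

\begin{proof}
Let $\cP$ be finitely minimal, and view its transversals as the points of the compact space $\prod_{P\in\cP}V(P)$.
For each finite $\cP_0\subseteq\cP$, the transversals whose vertices in $V(\cP_0)$ are independent form a closed set, which is non-empty by Theorem~\ref{thm:finiteGM}.
These sets have the finite intersection property, and any point in their intersection is an independent transversal.
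\end{proof}

Our construction translates families of disjoint finite sets into path partitions.
Let $\cE$ be the set of all finite non-empty sets $E\subseteq\N$ with $|E|=\min E\ge 3$.
The next lemma is not new; it goes back to the counterexample of Ahlswede and Khachatrian~\cite{AhlswedeKhachatrian} to Aharoni's conjecture on strongly maximal matchings in hypergraphs.

\begin{lemma}\label{lem:sets}
For every set $\cM\subseteq\cE$ of pairwise disjoint sets there are finite sets $\cM_0\subseteq\cM$ and $\cM_1\subseteq\cE\setminus\cM$ with $|\cM_1|=|\cM_0|+1$ such that the sets in $(\cM\setminus\cM_0)\cup\cM_1$ are pairwise disjoint.
\end{lemma}

\begin{proof}
If $\cM$ is finite, let $\cM_0$ be empty and let $\cM_1$ consist of one set in $\cE$ that avoids~$\bigcup\cM$.
If $\cM$ is infinite, pick $E\in\cM$ and distinct $a,b,c\in E$, and then pick $E'\in\cM$ with $\min E'>a+b+c$.
Since $|E'|>a+b+c$, the set $E'$ has disjoint subsets of sizes $a-1$, $b-1$ and~$c-1$.
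Adding $a$, $b$ and $c$ to these, respectively, gives three disjoint sets in~$\cE$.
Each of them meets both $E$ and~$E'$, so none lies in~$\cM$.
Let $\cM_1$ consist of these three sets, and put $\cM_0:=\{E,E'\}$.
\end{proof}

\begin{customthm}{2}\label{thm:nominimal}
There is a countable rayless digraph, all of whose strong components have at most two vertices, that has no finitely minimal path partition.
\end{customthm}

\begin{proof}
For every $E=\{e_1<\cdots<e_m\}$ in $\cE$ we take a path
\[
    x_1\,x_2\,y_2\,x_3\,y_3\ldots x_m\,y_m
\]
on new vertices, which we call the \emph{spine} of~$E$.
Let $G_E$ arise from the spine by adding the edges $y_ix_i$ for $2\le i\le m$.
The digraph $D$ consists of the disjoint digraphs~$G_E$, the elements of $\N$ as further vertices, and for each $E$ the edges $x_ie_i$ for $1\le i\le m$.
The vertices in $\N$ have out-degree~$0$, and no edge joins two distinct~$G_E$.
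Hence $D$ is countable and rayless, and its non-trivial strong components have the form~$\{x_i,y_i\}$.

Let $\cP$ be any path partition of~$D$.
Call an edge \emph{used} if it lies on a path in~$\cP$, and let $\cM$ be the set of all $E\in\cE$ such that no path in $\cP$ ends in~$G_E$.
We claim that for $E\in\cM$ all the edges $x_ie_i$ are used.
Indeed, every vertex of $G_E$ is the tail of a used edge, so in particular $y_mx_m$ is used.
Suppose that $y_ix_i$ is used for some $i\ge2$.
Then $x_iy_i$ is not used, so $x_ie_i$ is.
Moreover, the edge of the spine that enters $x_i$ is not used.
So $y_{i-1}x_{i-1}$ is used if $i>2$, and $x_1e_1$ is used if $i=2$.
The claim follows by downward induction on~$i$.
As at most one used edge enters any given vertex, the sets in $\cM$ are pairwise disjoint.

Let $\cM_0$ and $\cM_1$ be given by Lemma~\ref{lem:sets}.
Let $\cM_2$ be the set of all $E\in\cE\setminus(\cM_0\cup\cM_1)$ such that some used edge leads from $G_E$ to~$\bigcup\cM_1$.
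Then $\cM_2$ is finite.
It is disjoint from~$\cM$, because the sets in $\cM\setminus\cM_0$ avoid~$\bigcup\cM_1$.
Put $\cN:=\cM_0\cup\cM_1\cup\cM_2$.

We modify the union of the paths in $\cP$ as follows.
First we delete all edges whose tail lies in some $G_E$ with $E\in\cN$.
After this, no remaining edge enters~$\bigcup\cM_1$.
Then we add the edges of the spine of every $E\in\cM_0\cup\cM_2$, and for every $E\in\cM_1$ we add all the edges $x_ie_i$ and~$y_ix_i$.
As the sets in $\cM_1$ are disjoint, the result is a spanning linkage without cycles, so its components form a path partition $\cQ$ of~$D$.

Let us compare the number of paths that end in $G_E$ before and after the modification.
For $E\in\cM_0$ it rises from $0$ to~$1$.
For $E\in\cM_1$ it falls from at least $1$ to~$0$.
For $E\in\cM_2$ it was at least $1$ and is now~$1$.
Outside the digraphs $G_E$ with $E\in\cN$, the paths in $\cP$ and in $\cQ$ have the same last vertices.

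Finally, let $\cP_0$ consist of the paths in $\cP$ that meet the finite set $\bigcup_{E\in\cN}(V(G_E)\cup E)$.
This set contains both endvertices of every edge that we deleted or added, so $\cP\setminus\cP_0\subseteq\cQ$.
The other paths in $\cQ$ partition~$V(\cP_0)$.
Counting last vertices shows that there are at most $|\cP_0|+|\cM_0|-|\cM_1|=|\cP_0|-1$ of them.
Thus $\cP$ is not finitely minimal.
\end{proof}

\section*{Outlook}

\noindent Call a set of vertices a \emph{clique} if every two of them are joined by an edge in at least one direction.
A digraph whose vertex set is an infinite clique has no path partition with an independent transversal, since it cannot be covered by a single path.
The digraphs in Example~\ref{ex:tree} contain infinite cliques as well.
By Ramsey's theorem rayless digraphs do not, and for posets the two conditions are equivalent.
We do not know whether the weaker condition suffices in Theorem~\ref{thm:GM}.

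\begin{problem}
Does every digraph without an infinite clique have a path partition with an independent transversal?
\end{problem}

In a finite digraph one can also restrict where the paths end, as the usual proof of the Gallai--Milgram theorem shows~\cite{Diestel}.
Our waves give no control of this kind.

\begin{problem}
Let $\cP$ be a path partition of a rayless digraph.
Is there always a path partition $\cQ$ with an independent transversal such that the last vertex of every path in $\cQ$ is the last vertex of a path in~$\cP$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AharoniKonig}
R.~Aharoni, \emph{K\"onig's duality theorem for infinite bipartite graphs}, J. London Math. Soc. (2) \textbf{29} (1984), 1--12.

\bibitem{AharoniSurvey}
R.~Aharoni, \emph{Infinite matching theory}, Discrete Math. \textbf{95} (1991), 5--22.

\bibitem{AharoniBerger}
R.~Aharoni and E.~Berger, \emph{Menger's theorem for infinite graphs}, Invent. Math. \textbf{176} (2009), 1--62.

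\bibitem{AhlswedeKhachatrian}
R.~Ahlswede and L.~H. Khachatrian, \emph{A counterexample to Aharoni's strongly maximal matching conjecture}, Discrete Math. \textbf{149} (1996), 289.

\bibitem{BK}
C.~B\"urger and J.~Kurkofka, \emph{End-faithful spanning trees in graphs without normal spanning trees}, arXiv preprint, June 2020.

\bibitem{BM1}
C.~B\"urger and R.~Melcher, \emph{Ends of digraphs I: basic theory}, arXiv:2009.03295 (2020).

\bibitem{BM3}
C.~B\"urger and R.~Melcher, \emph{Ends of digraphs III: normal arborescences}, arXiv:2009.03292 (2020).

\bibitem{Diestel}
R.~Diestel, \emph{Graph Theory}, 5th ed., Graduate Texts in Mathematics 173, Springer, 2017.

\bibitem{Eggan}
L.~C. Eggan, \emph{Transition graphs and the star-height of regular events}, Michigan Math. J. \textbf{10} (1963), 385--397.

\bibitem{Fulkerson}
D.~R. Fulkerson, \emph{Note on Dilworth's decomposition theorem for partially ordered sets}, Proc. Amer. Math. Soc. \textbf{7} (1956), 701--702.

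\bibitem{GallaiMilgram}
T.~Gallai and A.~N. Milgram, \emph{Verallgemeinerung eines graphentheoretischen Satzes von R\'edei}, Acta Sci. Math. (Szeged) \textbf{21} (1960), 181--186.

\bibitem{Joo}
A.~Jo\'o, \emph{The Lov\'asz--Cherkassky theorem in infinite graphs}, arXiv:2311.06611 (2023).

\bibitem{Linial}
N.~Linial, \emph{Covering digraphs by paths}, Discrete Math. \textbf{23} (1978), 257--272.

\bibitem{Schmidt}
R.~Schmidt, \emph{Ein Ordnungsbegriff f\"ur Graphen ohne unendliche Wege mit einer Anwendung auf $n$-fach zusammenh\"angende Graphen}, Arch. Math. \textbf{40} (1983), 283--288.

\bibitem{Tarjan}
R.~Tarjan, \emph{Depth-first search and linear graph algorithms}, SIAM J. Comput. \textbf{1} (1972), 146--160.

\end{thebibliography}
\end{document}
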